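\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proof}{\noindent{\em Proof.\/} }
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\ov}{\overline}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathcal R}}

\begin{document}
\title{{\LARGE\bf Bispectral Darboux transformations\\ without localization}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Bakalov, Horozov and Yakimov on the
bispectrality of Darboux transformations. One common multiple of two operators
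replaces the passage to a ring of fractions. A counterexample shows that the
abstract form of the theorem needs a condition of this kind.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A function $\psi(x,z)$ solves the {\em bispectral problem\/} of
J.~J.~Duistermaat and F.~A.~Gr\"unbaum \cite{DG} when it satisfies an
eigenvalue equation in each variable:
\begin{equation}
L(x,\partial_x)\psi=f(z)\psi,\qquad
\Lambda(z,\partial_z)\psi=\theta(x)\psi .
\end{equation}
Large families of solutions come from Darboux transformations
(see \cite{DG,W,BHY2,KR}). B.~Bakalov, E.~Horozov and M.~Yakimov
\cite[Theorem 3.2]{BHY} explained this by a single algebraic statement. Write
$b(P)$ for the operator in $z$, if there is one, which acts on $\psi$ as the
operator $P$ in $x$ does. If $L=Q\theta^{-1}P$ and $b$ is defined on $P$, $Q$
and $\theta$, then $P\psi$ is again a solution. Its equation in $x$ is
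immediate, while the one in $z$ rests on the dual factorization
\begin{equation}
b(\theta)=b(Q)f^{-1}b(P).
\label{dual}
\end{equation}

In \cite{BHY}, and later in \cite{HI,GHY}, one obtains \eqref{dual} by applying
$b$ to the equality $\theta=PL^{-1}Q$. However, $L^{-1}$ lies outside the
algebra on which $b$ is defined. To complete that argument one has to check an
Ore condition for this algebra, form a ring of fractions, invert the factors
there and extend $b$. Localizations for this purpose are set up in \cite{GHY}.

The proof in this note omits all four steps. For differential operators it
goes as follows. {\em Both sides of \eqref{dual} send the function
$\phi=Q\theta^{-1}\psi$ to $Q\psi$. If they were different, $\phi$ would
satisfy a linear differential equation in $z$ alone. Then so would
$\psi=f^{-1}b(P)\phi$, and this is excluded by the non-degeneracy of $\psi$.}

The closest earlier argument is due to W.~R.~Casper, F.~A.~Gr\"unbaum,
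M.~Yakimov and I.~Zurri\'an \cite[Theorem 2.7]{CGYZ}, and it already contains
the computation in the first of these three sentences. They assume, as part of
their definition of a bispectral Darboux transformation, that the right side
of \eqref{dual} is the image of a function under $b$. This allows them to
return to the variable $x$ and cancel $Q$. In the theorem of \cite{BHY} that
property is not given and has to be proved. The new step here is to stay in
the variable $z$ and cancel $\phi$, for which no such assumption is needed.

The statement itself requires a correction. In \cite{BHY} it is made for
arbitrary associative algebras, the existence of fractions being tacit.
{\em In that generality it is false}, even for algebras without zero divisors
(Example~\ref{counter}). We prove it under a common multiple condition, which
is automatic for the differential, difference and $q$-difference operators
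considered in \cite{BHY}. In Sect.~3 the same computation also settles the
abstract case in which Ore fractions exist, and the case of Noetherian algebras
with zero divisors.

\section{Bispectral triples}

We recall the setting of \cite{BHY}. Fix unital associative algebras $\R$,
$\R'$ over a field $k$, with subfields $k\subset\K\subset\R$ and
$k\subset\K'\subset\R'$. Let $\M$ be a $k$-vector space with commuting left
actions of $\R$ and $\R'$. Fix $\psi\in\M$ which is {\em non-degenerate\/}:
\begin{equation}
X\psi\ne0\quad\mbox{for every non-zero $X$ in $\R$ or in $\R'$.}
\label{nondeg}
\end{equation}
An element $L\in\R$ is {\em bispectral\/} if some vector of $\M$ is an
eigenvector both of $L$, with eigenvalue in $\K'$, and of an element of $\R'$,
with eigenvalue in $\K$. Put
$$
\B_\psi=\{P\in\R \mid P\psi\in\R'\psi\},\qquad
\B'_\psi=\{Y\in\R' \mid Y\psi\in\R\psi\}.
$$
By \eqref{nondeg} the rule
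\begin{equation}
P\psi=b(P)\psi
\label{b}
\end{equation}
defines a bijection $b\colon\B_\psi\to\B'_\psi$. It reverses products, because
$P_1P_2\psi=b(P_2)P_1\psi=b(P_2)b(P_1)\psi$. One calls
$(\B_\psi,\B'_\psi,b)$ a {\em bispectral triple\/} and writes
$$
\K_\psi=\B_\psi\cap\K,\qquad \K'_\psi=\B'_\psi\cap\K',\qquad
\A_\psi=b^{-1}(\K'_\psi).
$$
We shall use Ore's condition \cite{O} for the ambient algebra $\R'$:
\begin{equation}
\R'X\cap\R'Y\ne0\quad\mbox{for all non-zero $X,Y\in\R'$.}
\label{ore}
\end{equation}

\begin{example}\label{operators}\rm
Let $\K'$ be the field of rational functions. Let $\R'$ consist of the
operators $\sum_{i\ge0}a_iS^i$, $a_i\in\K'$, where $S$ is the derivative, the
shift or the $q$-dilatation ($q\ne0$). Then \eqref{ore} holds. Indeed, if
$X,Y\ne0$ have order at most $d$, the $2d+2$ operators $S^iX$, $S^iY$
($0\le i\le d$) lie in a left $\K'$-space of dimension $2d+1$. Hence $UX=VY$
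with $U,V$ not both zero, and this product is non-zero since orders add. If
negative powers of the shift or dilatation are allowed, first multiply $X$ and
$Y$ on the left by a power of $S$.
\qed
\end{example}

\section{Bispectral Darboux transformations}

From now on $L$ is a non-zero element of $\A_\psi$ and $f=b(L)$, so that $f$ is
invertible in $\K'$.

\begin{definition}\rm (\cite{BHY})
Suppose that
\begin{equation}
L=Q\theta^{-1}P,\qquad P,Q\in\B_\psi,\quad 0\ne\theta\in\K_\psi .
\label{fact}
\end{equation}
The {\em bispectral Darboux transformations\/} of $L$ and $\psi$ attached to
this factorization are $\ov L=PQ\theta^{-1}$ and $\ov\psi=P\psi$.
\qed
\end{definition}

\begin{theorem}\label{main}
Let $\R'$ satisfy \eqref{ore}. Then \eqref{dual} holds and $\ov L$ is
bispectral. Namely, with $\ov\Lambda=b(P)b(Q)f^{-1}$ one has
\begin{equation}
\ov L\,\ov\psi=f\,\ov\psi,\qquad \ov\Lambda\,\ov\psi=\theta\,\ov\psi .
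\label{eigen}
\end{equation}
\end{theorem}

\proof
First, $\ov L\,\ov\psi=PL\psi=f\ov\psi$. Next, put
$$
\phi=Q\theta^{-1}\psi,\qquad \Delta=b(\theta)-b(Q)f^{-1}b(P)\in\R' .
$$
The two actions commute, so \eqref{b} gives
\begin{equation}
b(P)\phi=Q\theta^{-1}P\psi=f\psi,\qquad b(\theta)\phi=Q\psi=b(Q)\psi .
\label{two}
\end{equation}
Thus $\Delta\phi=0$. If $\Delta\ne0$, then \eqref{ore} provides $U,V\in\R'$
with $U\Delta=Vb(P)\ne0$. But then $Vf\psi=Vb(P)\phi=U\Delta\phi=0$, contrary
to \eqref{nondeg}. Hence $\Delta=0$, which is \eqref{dual}. Finally,
$\ov\psi=b(P)\psi$ gives
\begin{equation}
\theta\,\ov\psi-\ov\Lambda\,\ov\psi=b(P)\Delta\psi ,
\label{defect}
\end{equation}
and the right side vanishes.
\qed

\medskip

Only the functions $\theta$ and $f$ have been inverted. Of the map $b$ we used
nothing but its definition \eqref{b}, not even that it reverses products.

\begin{example}\rm
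For $\psi=e^{xz}$ take
$L=\partial_x^2=(x\partial_x+2)\,x^{-2}\,(x\partial_x-1)$. Here $f=z^2$ and
$\phi=x^{-1}z\,e^{xz}$, and the equations \eqref{two} read
$$
(z\partial_z-1)\phi=z^2\psi,\qquad \partial_z^2\phi=(z\partial_z+2)\psi .
$$
Eliminating $\psi$ and cancelling $\phi$, we get
$\partial_z^2=(z\partial_z+2)\,z^{-2}\,(z\partial_z-1)$. The new function
$\ov\psi=(xz-1)e^{xz}$ is an eigenfunction of
$\ov\Lambda=\partial_z^2-2z^{-1}\partial_z$ with eigenvalue $x^2$.
\qed
\end{example}

\section{The role of common multiples}

The equations $\ov L\,\ov\psi=f\ov\psi$, $\Delta\phi=0$, \eqref{two} and
\eqref{defect} were obtained without \eqref{ore}. That condition served only to
pass from $\Delta\phi=0$ to $\Delta=0$, and other hypotheses do this equally
well.

\begin{proposition}\label{variants}
Theorem~\ref{main} remains true if \eqref{ore} is replaced by either of the
following conditions.

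{\rm(i)} $\R'$ has no zero divisors, and there are $U,V\in\B_\psi$ such that
$UQ=V\theta\ne0$ or $PU=\theta V\ne0$.

{\rm(ii)} $\R'$ is left Noetherian.
\end{proposition}

\proof
(i) If $UQ=V\theta$, then $U\phi=b(V)\psi$, so
$\Delta b(V)\psi=U\Delta\phi=0$ and $\Delta b(V)=0$. If $PU=\theta V$, then
$b(U)b(P)=b(V)b(\theta)$. Hence $b(V)\Delta=Yb(P)$ with
$Y=b(U)-b(V)b(Q)f^{-1}$. Applying this to $\phi$ gives $Yf\psi=0$, so $Y=0$ and
$b(V)\Delta=0$. In both cases $b(V)\ne0$, and therefore $\Delta=0$.

(ii) We use a standard device from Goldie's theory (cf.\ \cite{GW}). Put
$a=f^{-1}b(P)$, so that $a\phi=\psi$. The left ideals
$\sum_{j<n}\R'\Delta a^j$ stabilize, so there is a relation
$$
\Delta a^n=\sum_{0\le j<n}Y_j\Delta a^j,\qquad Y_j\in\R' .
$$
Take $n\ge0$ minimal. If $n>0$, apply the relation to $\phi$. The term with
$j=0$ disappears, and \eqref{nondeg} yields
$\Delta a^{n-1}=\sum_{1\le j<n}Y_j\Delta a^{j-1}$, against minimality. So
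$n=0$, that is, $\Delta=0$.
\qed

\begin{remark}\rm
When $\R'$ has no zero divisors, (i) includes the situations in which the
argument of \cite{BHY} can be carried out with Ore fractions. It holds if
$\B_\psi$ has a left or a right skew field of fractions. It also holds if
$\K_\psi\setminus\{0\}$ is an Ore set in $\B_\psi$, as is assumed in
\cite{GHY}.

The fields $\K$, $\K'$ entered the proofs only through the invertibility of
$\theta$ and $f$. Thus (ii) applies to matrix differential operators with
rational coefficients, and to matrix functions $\theta$, $f$ with non-zero
determinants (cf.\ \cite{GHY}). The right action in $z$ is then viewed as a
left action of the opposite algebra.
\qed
\end{remark}

It remains to show that the theorem fails when no hypothesis is added. Nothing
above depends on the rest of this section.

\begin{lemma}\label{inj}
Let $A$ be a $k$-algebra without zero divisors and let $a\in A$ be
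transcendental over $k$. There are an $A\otimes_kk(t)$-module $E$, injective
over $A$, and a vector $e\in E$ with zero annihilator in $A$, such that
$ae=te$. For every non-zero $c\in k(t)$ and every $m\in E$, some
$A$-endomorphism of $E$ takes $ce$ to $m$.
\end{lemma}

\proof
Let $t$ act on $A$ as right multiplication by $a$. Then $A$ is torsion-free
over $k[t]$, so it embeds in $A\otimes_{k[t]}k(t)$. Embed the latter in an
injective $A\otimes_kk(t)$-module $E$ and put $e=1\otimes1$. The functor
$$
N\mapsto{\rm Hom}_A(N,E)={\rm Hom}_{A\otimes k(t)}(N\otimes_kk(t),E)
$$
is exact, so $E$ is injective over $A$. The submodule $Ace$ is free on $ce$,
and hence the assignment $ce\mapsto m$ extends to $E$.
\qed

\begin{example}\label{counter}\rm
Let $\K=k(\theta)$ and $\K'=k(f)$ be fields of rational functions, and form the
free products over $k$
$$
\R=\K*k\langle P,Q\rangle,\qquad \R'=\K'*k\langle P',Q',\Lambda\rangle .
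$$
Each of them is graded by the words in its free letters. The component of a
word of length $n$ is the tensor power $k(t)^{\otimes(n+1)}$, a subring of
$k(t_0,\dots,t_n)$. Homogeneous elements multiply by the rule
$$
g(t_0,\dots,t_n)\cdot h(t_0,\dots,t_m)=g(t_0,\dots,t_n)\,h(t_n,\dots,t_{n+m}).
$$
Comparing leading words, ordered by length and then lexicographically, we see
that $\R$ and $\R'$ have no zero divisors. The grading also shows that
$L=Q\theta^{-1}P$ and $\Lambda$ are transcendental over $k$, and that
$\R'P'\cap\R'\Lambda=0$.

We construct two modules $\M_1$, $\M_2$ with commuting actions of $\R$ and
$\R'$, and vectors $\psi_i\in\M_i$ such that
\begin{equation}
P\psi_i=P'\psi_i,\quad Q\psi_i=Q'\psi_i,\quad
\theta\psi_i=\Lambda\psi_i,\quad L\psi_i=f\psi_i .
\label{four}
\end{equation}

Let $(\M_1,\psi_1)$ be the pair $(E,e)$ of Lemma~\ref{inj} for $A=\R$, $a=L$,
$t=f$. Let $P'$, $Q'$, $\Lambda$ act by $\R$-endomorphisms taking $\psi_1$ to
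$P\psi_1$, $Q\psi_1$, $\theta\psi_1$ respectively. Since $\R'$ is a free
product, this defines an action of $\R'$, and \eqref{four} holds for $i=1$.

Let $(\M_2,\psi_2)$ be the pair $(E,e)$ for $A=\R'$, $a=\Lambda$, $t=\theta$.
The left ideal $\R'P'\oplus\R'\Lambda$ is free on $P'$ and $\Lambda$. By
injectivity there is $\phi\in\M_2$ with
$$
P'\phi=f\psi_2,\qquad \Lambda\phi=Q'\psi_2 .
$$
Let $P$ and $Q$ act by $\R'$-endomorphisms such that $P\psi_2=P'\psi_2$ and
$Q\theta^{-1}\psi_2=\phi$. This defines an action of $\R$, and
$$
Q\psi_2=Q\theta^{-1}\Lambda\psi_2=\Lambda\phi=Q'\psi_2,\qquad
L\psi_2=Q\theta^{-1}P'\psi_2=P'\phi=f\psi_2 .
$$
So \eqref{four} holds for $i=2$ as well.

Now take $\M=\M_1\oplus\M_2$ and $\psi=(\psi_1,\psi_2)$. The vector $\psi_1$
has zero annihilator in $\R$, and $\psi_2$ has zero annihilator in $\R'$, so
\eqref{nondeg} holds. By \eqref{four} we have a bispectral triple with
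$b(P)=P'$, $b(Q)=Q'$, $b(\theta)=\Lambda$, $b(L)=f$, and a factorization
\eqref{fact}. All the assumptions of \cite[Theorem 3.2]{BHY} are met, and
$\B_\psi$, $\B'_\psi$ have no zero divisors. Nevertheless, \eqref{defect} and
\eqref{nondeg} give
$$
\theta\,\ov\psi-\ov\Lambda\,\ov\psi=P'(\Lambda-Q'f^{-1}P')\psi\ne0 ,
$$
so the second equation in \eqref{eigen} fails.
\qed
\end{example}

\end{document}
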